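# The exact rate of convergence to self-similarity in nonconservative kinetic models with power-like tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pareschi and Toscani proved that their nonconservative Maxwell-type models converge to a self-similar profile, with an exponential upper bound in Fourier metrics. We replace this bound by an asymptotic formula, valid in the whole regime of power-like tails. Unless the datum has a low-order moment that is infinite or differs from that of the profile, the error is $t^{-3/2}e^{-\gamma t}$ times a universal profile and a coefficient. The coefficient is nonzero for an open dense set of data. In the dissipative velocity model the same sharp rate holds in total variation, with no smoothness assumption on the initial density.

## 1. Setting and known results

The model of [PT], with collisions $v^*=pv+qw$, reads in Fourier variables
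$$\partial_t\hat f(t,\xi)+\hat f(t,\xi)=E\big[\hat f(t,p\xi)\hat f(t,q\xi)\big],\qquad 0<q\le p .$$
In [PT] the coefficients are constant. We also allow $(p,q)$ to be a bounded random vector. There are two normalisations.

- **Velocity model** ($\alpha=2$): $f_0$ is a probability measure on $\mathbb R$ with mean $0$ and variance $1$.
- **Wealth model** ($\alpha=1$): $f_0$ is a probability measure on $[0,\infty)$ with mean $1$.

Put
$$r=\frac{E[p^\alpha+q^\alpha]-1}{\alpha},\qquad \hat g(t,\xi)=\hat f(t,e^{-rt}\xi),\qquad S(s)=E[p^s+q^s]-1-rs .$$
Then $S(0)=1$ and $S(\alpha)=0$. We assume throughout that
$$S\text{ attains its minimum over }[0,\infty)\text{ at some }\theta>\alpha. \tag{1}$$
Set $\gamma=-S(\theta)>0$ and $\sigma^2=S''(\theta)$. Under (1), $S$ is strictly convex and is negative exactly on a bounded interval $(\alpha,s_*)$.

For constant coefficients, (1) means that $S'(\alpha)<0$ and that either $p>1$ or $p^\alpha+q^\alpha<1$. This is the regime of power-like tails in [PT]. In the wealth model we also assume $r\neq0$, which is automatic for constant coefficients.

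Write $\|u\|_s=\sup_{\xi>0}\xi^{-s}|u(\xi)|$ and $d_s(f,g)=\|\hat f-\hat g\|_s$. The main convergence theorem of Pareschi and Toscani [PT, Theorems 3.5 and 3.12] gives a stationary profile $g_\infty$ with
$$d_s(g(t),g_\infty)\le e^{S(s)t}\,d_s(f_0,g_\infty),\qquad \alpha<s<s_*. \tag{2}$$

The best later results known to me are the following.

- Bobylev, Cercignani and Gamba [BCG] and Bassetti and Ladelli [BL] extended convergence to general Maxwell-type models. Exponential upper bounds in Wasserstein metrics appear in [BL, BP].
- Furioli, Pulvirenti, Terraneo and Toscani [FPTT] proved Sobolev and $L^1$ convergence in the dissipative case, for regular data.
- For $p=q=\frac12$, Alonso, Bagland, Cañizo, Lods and Throm [ABCLT] proved Sobolev convergence of regular data at every exponential rate strictly below $\gamma$. They obtain an $L^1$ rate by interpolation, and weighted $L^1$ rates below $\gamma$ for the linearised equation.

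These rates are upper bounds. The optimal rate is known for the classical Kac equation [DGR], whose equilibrium is Gaussian. To my knowledge the true order of the error under (1) has not been determined.

## 2. New results

Let $\alpha<\kappa\le\theta$. Call $b\in(0,\alpha]$ *admissible* if
$$D(b):=rb+E[q^{\kappa-b}-q^\kappa-p^\kappa]<0 .$$
Since $D(0)<0$, all small $b$ are admissible.

**For constant coefficients every $b\in(0,\alpha]$ is admissible.** Indeed, $D$ is convex, and with $\delta=\kappa-\alpha$,
$$D(\alpha)=p^\alpha(1-p^\delta)-(1-q^\alpha)(1-q^\delta).$$
This is negative if $p>1$. It is also negative if $p^\alpha<1-q^\alpha$, because $q\le p$.

Let $G\subset\mathbb R$ be the closed group generated by the supports of $\log p$ and $\log q$. It is either $\mathbb R$ or $\ell\mathbb Z$ with $\ell>0$. For constant coefficients, $G=\mathbb R$ exactly when $\log p$ and $\log q$ are rationally independent. Put $u(t)=\hat g(t)-\hat g_\infty$ and $u_0=u(0)$.

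**Theorem 1 (exact asymptotics).** There are continuous functions $\Psi_\kappa$ on $(0,\infty)$, independent of $f_0$, such that as $\xi\downarrow0$
$$\Psi_\kappa(\xi)\sim\xi^\kappa\quad(\alpha<\kappa<\theta),\qquad \Psi_\theta(\xi)\sim\xi^\theta\log(1/\xi),$$
and the following holds. Let $b$ be admissible and $\kappa-b<s<\kappa$. In each conclusion, $o(1)$ tends to $0$ in $\|\cdot\|_s$ as $t\to\infty$.

**(a)** If $\kappa<\theta$ and $\xi^{-\kappa}u_0(\xi)\to c_0$ as $\xi\downarrow0$, then
$$u(t)=e^{S(\kappa)t}\big(c_0\Psi_\kappa+o(1)\big).$$

**(b)** If $\kappa=\theta$ and $\xi^{-\theta}u_0(\xi)\to c_0$ as $\xi\downarrow0$, then
$$u(t)=t^{-1/2}e^{-\gamma t}\big(c_0\sqrt{2/\pi}\,\sigma^{-1}\Psi_\theta+o(1)\big).$$

**(c)** If $\kappa=\theta$ and $\|u_0\|_{\theta+\eta}<\infty$ for some $\eta>0$, then
$$u(t,\xi)=t^{-3/2}e^{-\gamma t}\big(A(rt-\log\xi)\,\Psi_\theta(\xi)+o(1)\big).$$
Here $A$ is a continuous $G$-periodic function depending on $f_0$, hence a constant if $G=\mathbb R$. Moreover $\|u(t)\|_\theta=O(t^{-1}e^{-\gamma t})$.

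We write
$$R(t)=(1+t)^{-a}e^{S(\kappa)t},\qquad a=0,\ \tfrac12,\ \tfrac32\ \text{ in cases (a), (b), (c)}.$$
Thus $d_s(g(t),g_\infty)=O(R(t))$. If the leading coefficient ($c_0$ or $A$) is not identically zero, then $d_s(g(t),g_\infty)\asymp R(t)$. Since $S(\kappa)<S(s)$, this also improves the exponent in (2).

The three cases cover every $f_0$ with a finite absolute moment of some order greater than $\theta$. If some moment of integer order at most $\theta$ differs from that of $g_\infty$, let $\kappa$ be the least such order. By Taylor's formula, (a) or (b) then applies with $c_0\ne0$. Otherwise (c) applies.

**Theorem 2 (the rate in (c) is attained generically).** Fix $\eta>0$. Let $\mathcal D$ be the set of normalised data with $d_{\theta+\eta}(f_0,g_\infty)<\infty$, with the metric $d_{\theta+\eta}$. The data with $A\not\equiv0$ form an open dense subset of $\mathcal D$.

If $\theta<2\alpha$, then the standard Gaussian (velocity model) and $\delta_1$ (wealth model) fall under (c) and have $A\not\equiv0$.

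**Theorem 3 (total variation).** Consider the velocity model with constant coefficients. Let $f_0$ have a nonzero absolutely continuous part and a finite absolute moment of some order greater than $\theta$. Choose $\kappa$ and $R$ as above, and suppose $S(\kappa)>-1$. Then
$$\|g(t)-g_\infty\|_{TV}=O(R(t)).$$
If the leading coefficient is not identically zero, then $\|g(t)-g_\infty\|_{TV}\asymp R(t)$.

The condition $S(\kappa)>-1$ holds whenever $p^2+q^2<1$. By strict convexity it also holds whenever $\kappa\le4$.

**Example.** For the inelastic Maxwell gas, $p+q=1$, one has $S(2)=S(3)=0$, so $2<\theta<3$. Every normalised density with a finite third absolute moment satisfies
$$\|g(t)-g_\infty\|_{L^1}=O(t^{-3/2}e^{-\gamma t}).$$
This order is attained by the Gaussian datum. For $p=q=\frac12$ we get $\theta=3+\log_2\log2\approx2.471$ and $\gamma\approx0.0215$.

**Method.** We represent the full nonlinear error by a Feynman–Kac formula along one Lévy process, and compare that process with a random walk killed at a barrier. The three regimes, and the idea of treating the two ends of the path separately, are familiar from subcritical branching processes in random environment [GKV].

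## 3. Quoted facts

### Branching representation

See [BL, BBM], and [Li] for the moments. Start with one particle of weight $1$. During a time $\tau$, weights are multiplied by $e^{-r\tau}$. At rate $1$, a particle of weight $\beta$ splits into two of weights $p\beta$ and $q\beta$. If $\beta_j(t)$ are the weights at time $t$, then $E\sum_j\beta_j(t)^s=e^{S(s)t}$.

For continuous $\varphi_0$ with $|\varphi_0|\le1$, the function $\varphi(t,\xi)=E\prod_j\varphi_0(\beta_j(t)\xi)$ solves the rescaled equation
$$\varphi(t,\xi)=e^{-t}\varphi_0(e^{-rt}\xi)+\int_0^te^{-\tau}E\big[\varphi(t-\tau,pe^{-r\tau}\xi)\,\varphi(t-\tau,qe^{-r\tau}\xi)\big]d\tau. \tag{3}$$
Any two such solutions satisfy
$$\|\varphi(t)-\tilde\varphi(t)\|_s\le e^{S(s)t}\|\varphi_0-\tilde\varphi_0\|_s. \tag{4}$$

The martingale $\sum_j\beta_j(t)^\alpha$ converges a.s. to a limit $W>0$ with $EW=1$, and $EW^{s/\alpha}<\infty$ for $0<s<s_*$. It satisfies
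$$W\overset d=e^{-\alpha r\tau}(p^\alpha W'+q^\alpha W''),$$
where $\tau$ is standard exponential, $W',W''$ are copies of $W$, and $\tau,(p,q),W',W''$ are independent. In the velocity model, $g_\infty$ is the law of $\sqrt W\mathcal N$, with $\mathcal N$ an independent standard Gaussian. In the wealth model it is the law of $W$.

The fixed point equation has two consequences that we need. First, $W$ has a density if $r\ne0$. Second, $W$ is unbounded, because $EW^k<\infty$ for an integer $k\ge2$ forces $S(\alpha k)<0$.

### Random walks

A centred random walk $(Z_n)$ with $Z_0=0$ and finite positive variance satisfies
$$\mathbb P\Big(\min_{j\le n}Z_j\ge-z\Big)\le \frac{C(1+z)}{\sqrt{n+1}}\quad(z\ge0),\qquad \sup_z\mathbb P(Z_n\in[z,z+1])\le\frac C{\sqrt{n+1}}. \tag{5}$$
These are Kozlov's bound [Ko] and the classical concentration inequality.

Now let the step $Y$ be centred, with variance $h\sigma^2$ and a finite third absolute moment. Assume it is non-lattice if $G=\mathbb R$, and $\ell\mathbb Z$-valued with maximal span $\ell$ if $G=\ell\mathbb Z$. Let $\mu_x$ be Lebesgue measure in the first case, and $\ell$ times counting measure on $x+\ell\mathbb Z$ in the second. Put
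$$KF(x)=1_{x\ge0}\,\mathbb E[F(x+Y);\,x+Y\ge0].$$

There are functions $V,V^*$ that vanish on $(-\infty,0)$, are positive on $[0,\infty)$, and differ from $x^+$ by bounded functions, such that
$$(nh)^{1/2}K^n1(x)\to\sqrt{\tfrac2\pi}\,\frac{V(x)}{\sigma},\qquad (nh)^{3/2}K^nF(x)\to\sqrt{\tfrac2\pi}\,\frac{V(x)}{\sigma^3}\int FV^*\,d\mu_x. \tag{6}$$
Here $F$ is continuous with compact support, and the convergence is locally uniform in $x$. See [GX, Theorem 1.3] and [Do, Corollary 3 and Proposition 12(i)], in the arXiv numbering. The functions $V,V^*$ are the ladder-height renewal functions, normalised to have slope one.

## 4. A Feynman–Kac formula and upper bounds

We prove Theorem 1 in a slightly more general form, which is needed for Theorem 2. Let $\phi(\xi)=Ee^{-\xi^\alpha W/\alpha}$. In the wealth model we also allow $\phi(\xi)=Ee^{-i\xi W}$. In each case $\phi$ is a stationary solution of (3), $|1-\phi(\xi)|\le\xi^\alpha$, and $\phi(\xi)\to0$ as $\xi\to\infty$.

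Let $\varphi_0$ be any continuous function with $|\varphi_0|\le1$ such that $u_0=\varphi_0-\phi$ satisfies the hypothesis of (a), (b) or (c). Put $u=\varphi-\phi$. By (4), $\varphi(t)\to\phi$ locally uniformly, and
$$|1-\varphi(t,\xi)|\le \xi^\alpha+\min(2,C\xi^\kappa)\le C\xi^\alpha. \tag{7}$$

Fix $\eta\in(0,b)$. In case (c) this is no restriction, since $|u_0|\le2$ allows us to decrease $\eta$. In that case, constants written $C$ depend on $\varphi_0$ only through a bound for $\|u_0\|_{\theta+\eta}$.

### The formula

Set
$$w(t,x)=e^{-S(\kappa)t}e^{\kappa x}u(t,e^{-x}),\qquad w_0=w(0).$$
By (4), $w$ is bounded.

Consider a Poisson process of events marked by pairs $(p,q)$. Events of type 1 have intensity $p^\kappa\,d\tau\times\mathrm{Law}(p,q)$. Events of type 2 have intensity $q^\kappa\,d\tau\times\mathrm{Law}(p,q)$. Let $X$ start at $0$, have drift $r$, and jump by $-\log p$ at events of type 1 and by $-\log q$ at events of type 2. Then
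$$\mathbb Ee^{\lambda X_t}=e^{t(S(\kappa-\lambda)-S(\kappa))}\qquad(\lambda\le\kappa). \tag{8}$$
In particular $X_t$ has mean $-S'(\kappa)t$ and variance $S''(\kappa)t$.

For $0\le t'\le t$ define
$$U(t,t')F(x)=\mathbb E\big[M(x)F(x+X_{t-t'})\big],\qquad M(x)=\prod_{\text{events }\tau\le t-t'}m_\tau,$$
where
$$m_\tau=\begin{cases}\phi(qe^{-x-X_{\tau-}})&\text{for type 1},\\ \varphi(t-\tau,pe^{-x-X_{\tau-}})&\text{for type 2}.\end{cases}$$
The Markov property gives $U(t,t')U(t',t'')=U(t,t'')$. Replacing $\varphi$ by $\phi$ defines factors $m_\tau^\infty$ and a semigroup $U_t^\infty$.

**Lemma 1.** $w(t)=U(t,t')w(t')$.

*Proof.* Subtract (3) for $\phi$ from (3) for $\varphi$, using
$$\varphi(p\xi)\varphi(q\xi)-\phi(p\xi)\phi(q\xi)=\phi(q\xi)u(p\xi)+\varphi(p\xi)u(q\xi).$$
With $\Lambda=E[p^\kappa+q^\kappa]=1+r\kappa+S(\kappa)$ and $y=x+r\tau$, this gives
$$\begin{aligned}w(t,x)=e^{-\Lambda t}w_0(x+rt)+\int_0^te^{-\Lambda\tau}E\big[&p^\kappa\phi(qe^{-y})\,w(t-\tau,y-\log p)\\&+q^\kappa\varphi(t-\tau,pe^{-y})\,w(t-\tau,y-\log q)\big]d\tau .\end{aligned}$$
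Conditioning on the first event shows that $U(t,0)w_0$ solves the same linear equation. Bounded solutions are unique by Gronwall's lemma. The composition rule gives the claim for general $t'$. ∎

### A time-independent majorant

Fix $h>0$ with $rh\in G$, and put $Y=X_h$. The support of $Y$ lies in $G$. It contains $rh$, and $rh$ plus any point in the support of the jump law. Hence (6) applies to $Y$ when $\kappa=\theta$.

Define three weights:
$$\omega_0(x)=\min(1,e^{bx}),\qquad \omega_+=(1+x^+)\,\omega_0,\qquad \omega_-=e^{-\eta x^+}\omega_0 .$$
For $0\le\rho\le h$, and any product $M$ taken over a time interval of length $\rho$,
$$\mathbb E\,\omega_i(x+X_\rho)\le C\omega_i(x)\quad(i=0,+),\qquad \mathbb E\big[|1-M(x)|(1+|X_\rho|)\big]\le Ce^{-\alpha x}. \tag{9}$$
The first bound follows from (8) and $b<\kappa$. For the second, (7) gives $|1-M(x)|\le Ce^{-\alpha x}\sum_{\tau\le h}e^{-\alpha X_{\tau-}}$. This sum has all moments, because the downward jumps of $X$ are bounded.

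Let $\bar\phi(\xi)=\sup_{\xi'\ge\xi}|\phi(\xi')|$, and for $L>0$ put
$$\zeta=\prod_{\text{type 1},\ \tau\le h}\bar\phi(qe^{L-X_{\tau-}}).$$
As $L\to\infty$, $\zeta$ decreases to the indicator that no event of type 1 occurs before time $h$. Therefore $\mathbb E\zeta\to e^{hD(0)}$ and $\mathbb E\zeta e^{bY}\to e^{hD(b)}$. Fix $L$ so that $\mathbb E\zeta<1$ and $\varrho:=\mathbb E\zeta e^{bY}<1$, and define
$$PF(x)=\begin{cases}\mathbb EF(x+Y),&x\ge-L,\\ \mathbb E[\zeta F(x+Y)],&x<-L.\end{cases}$$
Each of $|U(t+h,t)F|$, $|U^\infty_hF|$ and $|KF|$ is at most $P|F|$.

Say that an operator $\mathcal U$ has *duration* $t=nh+\rho$, where $0\le\rho<h$, if
$$|\mathcal UF(x)|\le\mathbb E\,(P^n|F|)(x+X_\rho).$$
Thus $U(t'+t,t')$ and $U_t^\infty$ have duration $t$, and $U(t'+t,t')K^j$ has duration $t+jh$.

**Lemma 2.** Let $\mathcal U$ have duration $t$.

1. If $|F|\le\omega_0$, then $|\mathcal UF|\le C\omega_0$.
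2. If $\kappa=\theta$ and $|F|\le\omega_0$, then $|\mathcal UF|\le C(1+t)^{-1/2}\omega_+$.
3. If $\kappa=\theta$ and $|F|\le\omega_-$, then $|\mathcal UF|\le C(1+t)^{-3/2}\omega_+$ and $|\mathcal UF|\le C(1+t)^{-1}$.

*Proof.* By (9) it suffices to treat $P^n$.

*Step 1: a survival bound.* Consider a centred walk with finite positive variance whose steps carry marks in $\{0,1\}$. Assume the pairs (step, mark) are i.i.d. and that the mark is $1$ with probability $c>0$. Fix $L'>0$. Kill the walk at the first step that starts below $-L'$ and has mark $1$. We claim that the walk started at $x$ survives $n$ steps with probability at most $C(1+x^+)(n+1)^{-1/2}$.

Cut the unkilled path into cycles, each ending with its first step that starts below $-L'$. Given the past, each cycle is survived with probability $1-c$. By (5), a cycle started at $z$ has length greater than $m$ with probability at most $C(1+z^+)m^{-1/2}$.

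For $i\ge2$, the starting point of cycle $i$ is at most the absolute value of the last step of cycle $i-1$. That step has the step distribution and is independent of the first $i-2$ cycles.

Since $\sum_i1/(2i^2)<1$, survival for $n$ steps implies that, for some $i$, cycle $i$ is begun alive and has length greater than $n/(2i^2)$. This has probability at most
$$Cn^{-1/2}\Big(1+x^++\sum_{i\ge2}i(1-c)^{i-2}\Big),$$
which proves the claim.

*Step 2: a local bound.* Let $\kappa=\theta$. Take i.i.d. triples $(Y_j,\zeta_j,I_j)$ such that, given $(Y_j,\zeta_j)$, the mark $I_j$ is $1$ with probability $1-\zeta_j$. Then $P$ is the transition operator of the killed walk with $L'=L$. By Step 1,
$$P^n1(x)\le C(1+x^+)(n+1)^{-1/2}.$$

Choose $B>0$ with $\mathbb P(I_1=1,\,Y_1\ge-B)>0$. Suppose the walk survives $n$ steps and ends in $[y,y+1]$. The reversed walk, started at $y+1$ with steps $-Y_n,-Y_{n-1},\dots$, lies above the original path read backwards. It therefore survives for the level $L'=L+B$ and the marks $I_j1_{Y_j\ge-B}$.

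For $n\ge3$, split the steps into three independent blocks of length at least $\lfloor n/3\rfloor$. Apply Step 1 to the first block and to the reversed last block. Apply the concentration bound in (5) to the middle block. This gives
$$P^n1_{[y,y+1]}(x)\le C\,\frac{1+y^+}{n}\min\Big(1,\frac{1+x^+}{\sqrt n}\Big).$$
Since $\omega_-(y)\le e^{-\eta|y|}$, summing over $y\in\mathbb Z$ gives
$$P^n\omega_-(x)\le \frac{C}{n+1}\min\Big(1,\frac{1+x^+}{\sqrt{n+1}}\Big).$$

*Step 3: decay as $x\to-\infty$.* Let $F_n=P^n\omega_0$ or $F_n=P^n\omega_-$. We know that $F_n\le1$, and that $F_n\le C(1+x^+)(n+1)^{-a}$ with the required $a\in\{0,\frac12,\frac32\}$.

Put $N_n=\sup_xe^{-bx}F_n(x)$, so that $N_0\le1$. Treating $x<-L$ and $x\ge-L$ separately gives
$$N_{n+1}\le\max\big(\varrho N_n,\ C(n+2)^{-a}\big).$$
Hence $N_n\le C(n+1)^{-a}$, which completes the proof. ∎

We have $|w_0|\le C\omega_0$ in cases (a) and (b), and $|w_0|\le C\omega_-$ in case (c). Lemmas 1 and 2 give
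$$|w(t)|\le C(1+t)^{-a}\omega_+. \tag{10}$$
They also give the last assertion of Theorem 1(c).

## 5. Proof of Theorem 1

We have
$$\|u(t)\|_s=e^{S(\kappa)t}\sup_xe^{-(\kappa-s)x}|w(t,x)|,$$
and $e^{-(\kappa-s)x}\omega_+(x)\to0$ as $|x|\to\infty$. By (10), it suffices to find the asymptotics of $t^aw(t,x)$ locally uniformly in $x$. In each case we set $\Psi_\kappa(\xi)=\xi^\kappa H(-\log\xi)$, with $H$ constructed below.

### Case (a)

Here $X_t/t\to-S'(\kappa)>0$ a.s., so $\sum_\tau e^{-\alpha X_{\tau-}}<\infty$ a.s. By (7), $|1-m_\tau|\le Ce^{-\alpha(x+X_{\tau-})}$. Each factor $m_\tau$ tends to $m_\tau^\infty$ as $t\to\infty$, and $w_0(x+X_t)\to c_0$. All of this is locally uniform in $x$.

By bounded convergence,
$$w(t,x)\to c_0H(x),\qquad H(x)=\mathbb E\prod_{\tau<\infty}m^\infty_\tau,$$
locally uniformly. The same bounds show that $H$ is continuous and that $H(x)\to1$ as $x\to+\infty$. This proves (a).

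### The profile when $\kappa=\theta$

Now $X$ is centred. Let $\iota(x)=x^+$ and $H_t=U_t^\infty\iota$. For $\rho\le h$ we claim that
$$|U^\infty_\rho\iota-\iota|\le C\omega_- .$$
For $x<0$ this follows from (9). For $x\ge0$, by (8) and (9), the left side is at most
$$\mathbb E\big[|1-M(x)|(x+X_\rho)^+\big]+\mathbb E(x+X_\rho)^-\le C(1+x)e^{-\alpha x}.$$

By Lemma 2,
$$|H_{t+\rho}-H_t|\le C\min\big(1,(1+t)^{-3/2}\omega_+\big).$$
Summing these increments shows that $H_t$ converges to a continuous function $H$, with
$$|H_t-H|\le C(1+t)^{-1/2}\omega_+,\qquad H(x)=x+O(x^{2/3})\quad(x\to+\infty).$$
Since $|V-\iota|\le C\omega_0$, Lemma 2 also gives
$$|U^\infty_tV-H|\le C(1+t)^{-1/2}\omega_+. \tag{11}$$

### Case (c)

Fix $T,N\ge1$. For large $t$ write $t=T+nh+T'$ with $T'\in[N,N+h)$. We replace the evolution over the middle interval by $K^n$.

*The error.* Let $U_j=U(T+jh,T+(j-1)h)$. We first note that
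$$|F|\le\omega_+\quad\Longrightarrow\quad|(U_j-K)F|\le C\omega_- . \tag{12}$$
For $x<0$ we have $KF(x)=0$, and (9) applies. For $x\ge0$ the left side is at most
$$\mathbb E\big[|1-M(x)|\,\omega_+(x+Y)\big]+\mathbb P(x+Y<0)\le C(1+x)e^{-\alpha x}.$$

Telescoping gives
$$w(T+nh)-K^nw(T)=\sum_{j=1}^nK^{n-j}(U_j-K)\,w(T+(j-1)h).$$
Apply $U(t,t-T')$ and use (10), (12) and Lemma 2:
$$\begin{aligned}|w(t)-U(t,t-T')K^nw(T)|&\le C\omega_+\sum_{j=1}^n(N+n-j)^{-3/2}(T+j)^{-3/2}\\&\le C\omega_+\,n^{-3/2}\big(T^{-1/2}+N^{-1/2}\big).\end{aligned} \tag{13}$$

*The main term.* The function $w(T)$ is continuous, and $|w(T)|\le C_T\omega_-$ by (4). The second limit in (6) extends to such functions by truncation: Lemma 2, with $\eta/2$ in place of $\eta$, controls the tail. Define the bounded $G$-periodic function
$$A_T(z)=\sqrt{2/\pi}\,\sigma^{-3}\int w(T,y)V^*(y)\,\mu_{z-rT}(dy). \tag{14}$$
Then $F_n:=(nh)^{3/2}K^nw(T)$ satisfies $|F_n|\le C_T\omega_+$, and $F_n(y)\to V(y)A_T(y+rT)$ locally uniformly.

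Since $X_{T'}\in rT'+G$ and $rnh\in G$, we have
$$A_T(x+X_{T'}+rT)=A_T(x+rt)\quad\text{a.s.}$$
Only finitely many events occur before time $N+h$, and for each of them $m_\tau\to m^\infty_\tau$ locally uniformly in $x$. Also $\sup_{\tau\le N+h}|X_\tau|$ is integrable. Dominated convergence therefore gives
$$U(t,t-T')F_n(x)-A_T(x+rt)\,U^\infty_{T'}V(x)\to0$$
as $t\to\infty$, locally uniformly in $x$.

Combine this with (11) and (13). For any compact interval $I$,
$$\limsup_{t\to\infty}\ \sup_{x\in I}\frac{|t^{3/2}w(t,x)-A_T(x+rt)H(x)|}{\omega_+(x)}\le CT^{-1/2}+C_TN^{-1/2}. \tag{15}$$
The left side does not depend on $N$, so the last term can be dropped.

*Letting $T\to\infty$.* Choose $I$ on which $|H|\ge1$ and whose interior meets every coset of $G$. Comparing (15) for two values of $T$ shows that $A_T$ is uniformly Cauchy. Its limit $A$ is $G$-periodic and satisfies
$$\sup|A-A_T|\le CT^{-1/2}. \tag{16}$$
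Now (15) gives $t^{3/2}w(t,x)-A(x+rt)H(x)\to0$ locally uniformly. Taking $t\in h\mathbb N$ shows that $A$ is continuous on $I$, and hence everywhere. This proves (c).

### Case (b)

Repeat the argument with $T=0$. The sum in (13) becomes
$$\sum_{j=1}^n(N+n-j)^{-3/2}j^{-1/2}\le C\big(n^{-1/2}N^{-1/2}+n^{-1}\big).$$
For every $\varepsilon>0$ we have $|w_0-c_0|\le\varepsilon+C_\varepsilon\omega_-$ on $[0,\infty)$. So (6) and Lemma 2 give
$$(nh)^{1/2}K^nw_0\to c_0\sqrt{2/\pi}\,\sigma^{-1}V$$
locally uniformly, with the left side bounded by $C\omega_+$. Letting $t\to\infty$ and then $N\to\infty$, as before, proves (b). ∎

The proof also shows that, when the leading coefficient is not identically zero, there is a compact interval $J\subset(0,\infty)$ with
$$\sup_{\xi\in J}|u(t,\xi)|\ge cR(t)\quad\text{for all large }t. \tag{17}$$

## 6. Proof of Theorem 2

**Openness.** By (4) and (14), $A_T$ depends continuously on $f_0\in\mathcal D$, in the supremum norm. The bound (16) is uniform on bounded subsets of $\mathcal D$. Hence $A$ depends continuously on $f_0$, and $\{A\not\equiv0\}$ is open.

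**Reduction to a positive $\phi$.** In the wealth model, the Laplace transform of $g(t)$ also solves (3). For probability measures $f,g$ on $[0,\infty)$, consider
$$F(z)=z^{-s}\int e^{-zv}(f-g)(dv).$$
The function $F(1/z)$ has polynomial growth in the right half-plane and is bounded by $d_s(f,g)$ on the imaginary axis. By Phragmén–Lindelöf, $|F|\le d_s(f,g)$ on $(0,\infty)$.

So the hypothesis of (c) passes to Laplace transforms. Likewise, by (17), a nonzero Laplace coefficient forces a nonzero Fourier coefficient. From now on we use Laplace transforms in the wealth model. In both models we then have $\phi(\xi)=Ee^{-\xi^\alpha W/\alpha}>0$.

**Lemma 3.** In case (c), suppose $\varphi_0\ge0$ and $u_0$ has no zero in $(0,\infty)$. Then $A\not\equiv0$.

*Proof.* All factors $m_\tau$ lie in $[0,1]$, and $w$ has constant sign. Let $M_j$ be the product in the definition of $U(jh,(j-1)h)$. For $B>0$ put
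$$\tilde U_jF(x)=1_{x\ge0}\,\mathbb E[M_j(x+B)F(x+Y);\,x+Y\ge0].$$
Then $0\le\tilde U_j\le K$. By (9), $(K-\tilde U_j)\omega_+\le Ce^{-\alpha B}\omega_-$.

Fix a continuous $F\ge0$ with compact support and $\int FV^*d\mu_0>0$. By Lemma 2,
$$K^nF-\tilde U_n\cdots\tilde U_1F=\sum_{j=1}^nK^{n-j}(K-\tilde U_j)\tilde U_{j-1}\cdots\tilde U_1F\le Ce^{-\alpha B}n^{-3/2}\omega_+ ,$$
with $C$ independent of $B$. By (6), we can therefore fix $B$ so large that $\tilde U_n\cdots\tilde U_1F(0)\ge cn^{-3/2}$ for large $n$.

Finally, $|w_0(\cdot+B)|\ge c'F$ for some $c'>0$. Hence $|w(nh,B)|\ge cc'n^{-3/2}$, and so $A\not\equiv0$. ∎

**The explicit data.** Both have $\varphi_0(\xi)=e^{-\xi^\alpha/\alpha}$, which is strictly smaller than $\phi$ by Jensen's inequality. If $\theta<2\alpha$, choose $s'$ with $\theta<s'<\min(2\alpha,s_*)$. Since $EW=1$ and $EW^{s'/\alpha}<\infty$, we have $u_0=O(\xi^{s'})$. So Lemma 3 applies.

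**A reference datum in general.** Choose an integer $m\ge1$ with $\alpha(m+1)\ge\theta+\eta$, for the $\eta$ of Theorem 2. Let $\pi$ be the law of $W$. Since $W$ is unbounded, there are disjoint compact intervals $I_0,\dots,I_{m+1}\subset(0,\infty)$ of positive $\pi$-mass. Choose
$$\nu=\sum_ie_i\,\pi|_{I_i}\ne0,\qquad |e_i|\le1,$$
annihilating $1,v,\dots,v^m$.

Fix $z>0$. By Rolle's theorem, a nontrivial linear combination of $1,v,\dots,v^m,e^{-zv}$ has at most $m+1$ zeros. So the determinant of these functions at points $v_i\in I_i$ never vanishes, and has constant sign. Integrating shows that the matrix of their integrals against the measures $\pi|_{I_i}$ is invertible. Hence $\int e^{-zv}\nu(dv)\ne0$.

Let $W_*$ have law $\pi+\nu$. Let $f_*$ be the law of $\sqrt{W_*}\mathcal N$ or of $W_*$, according to the model. Then $f_*\in\mathcal D$, and its transform $\varphi_*(\xi)=Ee^{-\xi^\alpha W_*/\alpha}$ satisfies the hypotheses of Lemma 3.

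**Density.** Let $f_0\in\mathcal D$, and put $\varphi^z_0=(1-z)\varphi_0+z\varphi_*$ for complex $z$. We have
$$1-\varphi_*\ge c\min(1,\xi^\alpha),\qquad|\varphi_*-\varphi_0|\le C\min(1,\xi^\alpha).$$
For $0<\varepsilon\le1$ it follows that
$$|\varphi_0^z|\le1-\big(c\varepsilon-C|z-\varepsilon|\big)\min(1,\xi^\alpha).$$
So $|\varphi_0^z|\le1$ on the connected open set $\Omega=\bigcup_{0<\varepsilon\le1}\{|z-\varepsilon|<c\varepsilon/C\}$.

By the branching representation and (14), the coefficient $A_T^z(x)$ is holomorphic in $z\in\Omega$. By (16), so is $A^z(x)$. Choose $x$ with $A^1(x)\ne0$. The zeros of $z\mapsto A^z(x)$ are then isolated in $\Omega$. Hence $(1-\varepsilon)f_0+\varepsilon f_*$ has $A\not\equiv0$ along a sequence $\varepsilon\downarrow0$. These data converge to $f_0$ in $\mathcal D$. ∎

## 7. Proof of Theorem 3

Let $\Delta(t)=g(t)-g_\infty$, and let $y(t)=\|\Delta(t)\|_{TV}$ be the total mass of $|\Delta(t)|$. Since $|u(t,\xi)|\le y(t)$, the lower bound follows from (17). We prove the upper bound.

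### Step 1: the smoothed error

We show that for every Schwartz function $\psi$,
$$\|\psi*\Delta(t)\|_{L^1}\le C_\psi R(t). \tag{18}$$

The normalisation gives $|\partial_\xi\varphi|,|\phi'|\le\min(1,\xi)$. The moment assumptions give $u_0'=O(\xi^{\kappa-1})$ in cases (a) and (b). In case (c) they give $u_0'=O(\xi^{\theta+\eta-1})$ for small $\eta$. With $b=1$, we thus have $|w_0'|\le C\omega_0$ in cases (a) and (b), and $|w_0'|\le C\omega_-$ in case (c).

Differentiate $w(t)=U(t,0)w_0$ in $x$. This is allowed because $\mathbb E\sum_{\tau\le t}e^{-X_{\tau-}}<\infty$. The compensation formula, applied to the event whose factor is differentiated, gives
$$\partial_xw(t)=U(t,0)w_0'+\int_0^tU(t,t')\,Q(t')\,dt',$$
where
$$Q(t,x)=p^\kappa\,\partial_x\{\phi(qe^{-x})\}\,w(t,x-\log p)+q^\kappa\,\partial_x\{\varphi(t,pe^{-x})\}\,w(t,x-\log q).$$
The two derivatives are at most $C\min(e^{-x},e^{-2x})$. So (10), with $b=2$, gives
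$$|Q(t,x)|\le C(1+t)^{-a}e^{-|x|}.$$

In cases (b) and (c), apply Lemma 2 with $b=1$, together with
$$\int_0^t(1+t-t')^{-3/2}(1+t')^{-a}dt'\le C(1+t)^{-a}.$$
In case (a), choose $0<\lambda<\min(1,\theta-\kappa)$ and use $e^{-|x|}\le e^{-\lambda x}$. By (8), $\mathbb Ee^{-\lambda X_t}$ is integrable in $t$.

In all cases we obtain $|w|+|\partial_xw|\le C(1+t)^{-a}e^{|x|}$. Since $\kappa>2$, this implies
$$|u(t,\xi)|+|\partial_\xi u(t,\xi)|\le CR(t)(1+|\xi|)^{\kappa+1}.$$
The bound extends to $\xi<0$ by conjugation. Now (18) follows from $\|\psi*\Delta\|_{L^1}\le C\|\hat\psi\,u\|_{H^1}$.

### Step 2: $y(t)\to0$

This is a weighted form of Prokhorov's local limit theorem. The measure $g(t)$ is the law of $\sum_j\beta_j(t)v_j$, where the $v_j$ are i.i.d. with law $f_0$.

Almost surely $\sum_j\beta_j^2\to W>0$. Also $\max_j\beta_j\to0$ a.s., because $e^{\gamma t}\sum_j\beta_j^\theta$ is a nonnegative martingale. Fix such a realisation of the weights. It suffices to show that the conditional law of the sum tends in total variation to the centred Gaussian of variance $W$.

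Write $f_0=\varepsilon_0f_1+(1-\varepsilon_0)f_2$, where $\varepsilon_0>0$, $f_1$ is a bounded probability density and $f_2$ is a probability measure. Let $\mathcal I$ be the random set of indices drawn from $f_1$, and put $B=\sum_{j\in\mathcal I}\beta_j^2$. The variance of $B$ is at most $\sum_j\beta_j^4$, which tends to $0$. So $B\to\varepsilon_0W$ in probability.

Put $B_0=\varepsilon_0W/2$, and let $\nu_t$ be the law of the sum restricted to the event $\{B\ge B_0\}$. Its mass tends to $1$. By Lindeberg's theorem, $\hat\nu_t(\xi)\to e^{-W\xi^2/2}$.

We have $|\hat f_1(\xi)|\le e^{-c\min(1,\xi^2)}$ and $\hat f_1\in L^2$. Condition on $\mathcal I$ and apply Hölder's inequality with exponents $B/\beta_j^2$, $j\in\mathcal I$. For large $t$ and any $\xi_0>0$,
$$\begin{aligned}\int_{|\xi|>\xi_0}|\hat\nu_t|&\le\max_j\int_{|\xi|>\xi_0}|\hat f_1(\beta_j\xi)|^{B_0/\beta_j^2}d\xi\\&\le\int_{|\xi|>\xi_0}e^{-cB_0\xi^2}d\xi+\|\hat f_1\|_{L^2}^2\max_j\beta_j^{-1}e^{-c(B_0/\beta_j^2-2)}.\end{aligned}$$
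The last term tends to $0$. Hence $\hat\nu_t$ converges in $L^1$, and the densities of $\nu_t$ converge uniformly to the Gaussian density. Scheffé's lemma gives convergence in total variation. Averaging over the weights gives $y(t)\to0$.

### Step 3: conclusion

The integrand in the equation for $u$ is a dilation of
$$u(p\xi)\phi(q\xi)+u(q\xi)\phi(p\xi)+u(p\xi)u(q\xi).$$
Dilations preserve total variation. Up to a dilation, each linear term is the transform of the convolution of $\Delta$ with a fixed dilate of the density $g_\infty$. Approximate these two densities within $\varepsilon$ in $L^1$ by Schwartz functions. Then (18), and (3) restarted at time $t_0$, give
$$y(t)\le e^{-(t-t_0)}y(t_0)+\int_{t_0}^te^{-(t-t')}\big[C_\varepsilon R(t')+(2\varepsilon+y(t'))\,y(t')\big]dt'.$$

Choose $\varepsilon$ with $3\varepsilon<1+S(\kappa)$. By Step 2, choose $t_0$ so that $y\le\varepsilon$ on $[t_0,\infty)$. Gronwall's lemma yields
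$$y(t)\le Ce^{-(1-3\varepsilon)t}+C\int_{t_0}^te^{-(1-3\varepsilon)(t-t')}R(t')\,dt'\le CR(t).\qquad∎$$
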